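\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorems}{Theorem}[subsection]
\newtheorem{lemmas}[theorems]{Lemma}
\newtheorem{propositions}[theorems]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorems]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\holim}{holim}

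\title[The variational Hodge problem for quantizations]{On the variational Hodge problem for deformation quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a $K$-theory class on a smooth projective symplectic variety over $\Qbar$ lifts to every finite order of a deformation quantization if and only if it satisfies the vanishing conditions coming from the algebraic index theorem. We also determine the span of the Chern characters of the coherent modules over the Moyal quantization of an abelian variety. This yields a class on an abelian fourfold which lifts to every finite order, but of which no non-zero multiple comes from the quantization itself.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and motivation}
Let $X$ be a smooth projective variety and let $\cA$ be a deformation quantization of $\cO_X$. Put $\cA_n=\cA/\hbar^{n+1}\cA$. This paper is about the question which classes in $K_0(X)$ come from complexes of modules over $\cA_n$, or over $\cA$. For a commutative deformation this is the formal version of Grothendieck's variational Hodge problem, and the expected answer is that the Chern character should remain a Hodge class.

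\medskip

Let us recall what replaces the Hodge condition when $X$ is symplectic of dimension $2d$, with symplectic form $\omega$. The quantization has a characteristic class $\theta\in \hbar^{-1}H^2(X,\CC)[[\hbar]]$ whose polar part is proportional to $\omega$. For $\xi\in K_0(X)$ put
\[
\tau(\xi)=\ch(\xi)\sqrt{\td_X}\,e^{\theta}\in H^{\mathrm{ev}}(X,\CC)((\hbar)).
\]
The index theorem of Bressler, Nest and Tsygan \cite{BNT} implies that the following holds when $\xi$ comes from a coherent $\cA$-module:
\begin{equation}\label{eq:hodge}
\text{the component of $\tau(\xi)$ in $H^j(X,\CC)((\hbar))$ is zero for all $j>2d$.}
\end{equation}
This way of constraining the Chern classes of quantizable sheaves is due to Baranovsky and Ginzburg \cite{BG}. We determine to what extent the converse holds.

\begin{theorem}\label{thm:finite}
Assume that the symplectic variety $X$ and its quantization $\cA$ are defined over $\Qbar$. For $\xi\in K_0(X)$ the following are equivalent.
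\begin{enumerate}
\item For every $n$ there is a perfect complex of $\cA_n$-modules whose reduction modulo $\hbar$ has class $\xi$.
\item $\xi$ is in the image of $\varprojlim_n K_0(\cA_n)\to K_0(X)$.
\item $\xi$ satisfies \eqref{eq:hodge}.
\end{enumerate}
\end{theorem}

No denominators are needed here. The theorem is deduced from a criterion which holds for every formal deformation of $\cO_X$ (Theorem \ref{thm:criterion}).

\medskip

The complexes in (1) are not required to be compatible, and our second result shows that this matters. Let $A$ be a complex abelian variety with a Poisson bivector $\pi$, and let $Y$ be the dual abelian variety. Then $\pi$ defines a class
\[
B\in H^2(Y,\cO_Y)=\wedge^2H^0(A,T_A).
\]
Call an irreducible subvariety of $Y$ \emph{isotropic} if the holomorphic two-form $\overline B$ vanishes on its smooth locus. For a complex $\cP$ of $\cA$-modules let $\gr\cP$ be its derived reduction modulo $\hbar$.

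\begin{theorem}\label{thm:abelian}
Let $\cP$ run through the bounded complexes with coherent cohomology over the analytic Moyal quantization of $(A,\pi)$. The $\QQ$-span of the classes $\ch(\gr\cP)$ is the Fourier transform of the $\QQ$-span of the classes of the isotropic subvarieties of $Y$.
\end{theorem}

Comparing the two theorems gives a negative answer to the variational Hodge problem for quantizations, even up to multiples and homological equivalence.

\begin{theorem}\label{thm:counter}
Let $E$ be an elliptic curve over $\Qbar$ without complex multiplication. There are a symplectic form on $A=E^4$, defined over $\Qbar$, and a class $\xi\in K_0(A)$ with $\ch_2(\xi)\neq 0$ such that the Moyal quantization $\cA$ has the following properties.
\begin{enumerate}
\item $\xi$ satisfies \eqref{eq:hodge}, and hence lifts to $\varprojlim_nK_0(\cA_n)$.
\item Every bounded complex $\cP$ of coherent $\cA$-modules, algebraic or analytic, satisfies $\ch_2(\gr\cP)=0$.
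\end{enumerate}
\end{theorem}

Let us describe the closest earlier work. Particular sheaves have been quantized by obstruction theory. See \cite{DS,BGKP} for line bundles on smooth Lagrangian subvarieties and \cite{BH} for vector bundles. The commutative counterpart of Theorem \ref{thm:finite} is due to Bloch, Esnault and Kerz \cite{BEK} under a Chow--K\"unneth hypothesis, and to Morrow \cite{Mo} over number fields. Like them we rely on Goodwillie's theorems (see also \cite{Pr}). The example in Theorem \ref{thm:counter} uses a real quadratic analogue of Weil classes. The idea that such classes may be missed by all coherent sheaves goes back to Voisin's work on non-algebraic tori \cite{Vo}.

Theorem \ref{thm:finite} has two limitations. First, we do not prove it over fields with transcendental elements, where differential forms on the base field give further potential obstructions, as in \cite{BEK}. Second, for degenerate Poisson structures we have the criterion of Theorem \ref{thm:criterion}, but we do not turn it into a closed formula.

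\medskip

The paper is organized as follows. In \S\ref{sec:K} we reduce the lifting problem to cyclic homology, and in \S\ref{sec:hodge} we solve it in terms of the Hodge filtration of $\cA$. Theorem \ref{thm:finite} is proved in \S\ref{sec:symp}. In \S\ref{sec:gerbes} we study coherent sheaves on formal gerbes, and in \S\ref{sec:ab} we deduce Theorems \ref{thm:abelian} and \ref{thm:counter}.

\section{Notations and conventions}
We put $k=\Qbar\subset\CC$ and $k_n=k[\hbar]/(\hbar^{n+1})$. In \S\ref{sec:K}--\S\ref{sec:symp}, $X$ is a smooth projective variety over $k$. The symbol $\cA$ denotes a \emph{formal deformation} of $\cO_X$, that is, a sheaf of flat $\hbar$-adically complete $k[[\hbar]]$-algebras with $\cA/\hbar\cA=\cO_X$. We call $\cA$ a \emph{quantization} if it is locally given by bidifferential star products, glued by differential operators. A quantization has an analytification $\cA^{\mathrm{an}}$.

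We write $K(\cA_n)$ for the non-connective $K$-theory of the DG-category $\Perf(\cA_n)$ of perfect complexes. Its Hochschild complex over a base ring $R$ is denoted by $\HH(\cA_n/R)$. It is a mixed complex, or equivalently a complex with a circle action.

For a mixed complex $M$ we denote the negative and periodic cyclic complexes by $\HC^-(M)$ and $\HP(M)$. Their homology is indexed homologically. By the Hochschild--Kostant--Rosenberg theorem and Hodge theory the maps $\HC^-_j(X/k)\to\HP_j(X/k)$ are injective, and $\HP_0(X/k)$ is the even de Rham cohomology of $X$.

\section{Going from $K$-theory to cyclic homology}\label{sec:K}
\subsection{Complexes with prescribed support}
Lifts of functions to $\cA_n$ need not commute, so ordinary Koszul complexes are not available. The following substitute is taken from Lowen and Van den Bergh \cite{LVdB}.

\begin{lemmas}\label{lem:support}
Let $V\subset X$ be affine open and let $Z\subset V$ be closed. There is a perfect complex $P$ over $\cA_n(V)$ such that $P\otimes^L_{k_n}k$ has support $Z$.
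\end{lemmas}
\begin{proof}
Choose equations $f_1,\dots,f_m$ for $Z$ and lift them to $\cA_n(V)$. A commutator of length $l$ in the lifts is divisible by $\hbar^{l-1}$. Hence the lifts define a homomorphism $U(\mathfrak n)\to\cA_n(V)$, where $\mathfrak n$ is the free nilpotent Lie algebra of class $n+1$ on $m$ generators. Put
\[
P=\cA_n(V)\otimes^L_{U(\mathfrak n)}k .
\]
Since $\mathfrak n$ is finite dimensional, the Chevalley--Eilenberg resolution shows that $P$ is perfect. Its derived fiber at a closed point $x$ is the homology of $\mathfrak n$ with values in the character which sends the $i$-th generator to $f_i(x)$. As $\mathfrak n$ is nilpotent, this homology is non-zero exactly when the character is zero.
\end{proof}

\begin{lemmas}\label{lem:MV}
Let $U,V\subset X$ be open, with $V$ affine. Then $K$-theory and Hochschild homology of $\Perf(\cA_n|_{-})$ satisfy the Mayer--Vietoris property for the covering $\{U,V\}$ of $U\cup V$. The same holds for $\HC^-$ and $\HP$.
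\end{lemmas}
\begin{proof}
For $W$ open let $D(W)$ be the derived category of complexes of $\cA_n|_W$-modules whose cohomology has quasi-coherent graded pieces for the $\hbar$-adic filtration. Then $D(V)=D(\cA_n(V))$. Put $Z=V\setminus U$. The subcategories of $D(U\cup V)$ and $D(V)$ of complexes supported on $Z$ coincide.

This subcategory is generated by the complex $P$ of Lemma \ref{lem:support}. Indeed, let $Q$ be supported on $Z$ with $\RHom(P,Q)=0$. Since $P$ is perfect we get
\[
\RHom_{\cO_V}(P\otimes^L_{k_n}k,Q\otimes^L_{k_n}k)=0 .
\]
By the commutative case $Q\otimes^L_{k_n}k=0$. As $k_n$ is an iterated extension of copies of $k$, we find $Q=0$.

Neeman's localization theorem \cite{Ne} now applies as in \cite[\S3]{BVdB} and \cite{LVdB}, by induction on the size of an affine covering. It shows that the categories $D(W)$ are compactly generated by their perfect complexes. It also shows that the restriction functors
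\[
\Perf(\cA_n|_{U\cup V})\to\Perf(\cA_n|_U),\qquad \Perf(\cA_n|_{V})\to\Perf(\cA_n|_{U\cap V})
\]
are Verdier quotients up to direct summands, with the same kernel. The lemma follows because the invariants in question are localizing.
\end{proof}

\subsection{Goodwillie's theorems}
\begin{propositions}\label{prop:good}
The map $\HP(\cA_n/k)\to\HP(X/k)$ is a quasi-isomorphism, and the square
\begin{equation}\label{eq:square}
\begin{CD}
K(\cA_n)@>>>K(X)\\
@V\ch VV @VV\ch V\\
\HC^-(\cA_n/k)@>>>\HC^-(X/k)
\end{CD}
\end{equation}
is homotopy cartesian.
\end{propositions}
\begin{proof}
By Lemma \ref{lem:MV} we may replace $X$ by an affine open subset. We then have a nilpotent extension of associative $\QQ$-algebras. For cyclic homology over $\QQ$ the two statements are Goodwillie's theorems \cite{G1,G2}. There is no need to tensor with $\QQ$, since the relative $K$-groups of such an extension are uniquely divisible (see \cite{CW} for this form of the result). Finally, cyclic homology over $\QQ$ and over $k$ agree because $k$ is a filtered union of \'etale $\QQ$-algebras.
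\end{proof}

This is the only place where we use that $k$ is algebraic over $\QQ$.

\section{The Hodge filtration of a deformation}\label{sec:hodge}
\subsection{Absolute and relative chains}
The square \eqref{eq:square} involves chains over $k$, whereas the Hodge filtration is defined by chains over $k[[\hbar]]$. To compare them put
\[
N=\holim_n\HH(\cA_n/k),\qquad M_n=\HH(\cA_n/k_n),\qquad M=\holim_nM_n .
\]
By Lemma \ref{lem:MV} the terms of both systems have homology in degrees $\ge-\dim X$. Hence $\HP$, as well as $\HC^-$, commutes with these limits. In particular Proposition \ref{prop:good} gives
\begin{equation}\label{eq:HPN}
\HP(N)=\HP(X/k).
\end{equation}

Base change gives $M_{n+1}\otimes^L_{k_{n+1}}k_n=M_n$, and $M_0=\HH(X/k)$ has finite dimensional homology. So $M$ is a perfect complex of $k[[\hbar]]$-modules and $M\otimes^L_{k[[\hbar]]}k_n=M_n$.

\begin{lemmas}\label{lem:triangle}
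The natural map $N\to M$ fits in a distinguished triangle of mixed complexes
\[
M[1]\to N\to M\xrightarrow{\ \partial\ }M[2].
\]
\end{lemmas}
\begin{proof}
Put $S=k[\hbar]$. The homology of $\HH(S/k)$ is $S$ in degree zero and $S\,d\hbar$ in degree one. Truncation gives a circle equivariant triangle of $\HH(S/k)$-modules
\[
S[1]\to\HH(S/k)\to S .
\]
Tensoring over $\HH(S/k)$ with $\HH(\cA_n/k)$ we obtain triangles
\[
\HH(\cA_n/S)[1]\to\HH(\cA_n/k)\to\HH(\cA_n/S),
\]
compatible in $n$. It remains to show that the maps $\HH(\cA_n/S)\to M_n$ induce a quasi-isomorphism on homotopy limits.

By Lemma \ref{lem:MV} we may check this on an affine open $V$. The algebra $R=\cA(V)$ is flat over $S$ and $\cA_n(V)=R\otimes_Sk_n$. So our map is obtained by tensoring
\[
\HH(k_n/S)\to k_n
\]
over $S$ with the connective complex $\HH(R/S)$. Put $I_n=(\hbar^{n+1})$. The homology of $\HH(k_n/S)$ is $I_n^i/I_n^{i+1}$ in degree $2i$, and zero in odd degrees. Since $I_{2n+1}=I_n^2$, these inverse systems are essentially zero for $i>0$. Hence our map is a pro-isomorphism on each homology group, which suffices.
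\end{proof}

For $v\in\HP_0(X/k)=\HP_0(N)$ we denote its image in $\HP_0(M)$ by $\tilde v$. This is the flat extension of $v$ for the Gauss--Manin connection. It reduces to $v$ modulo $\hbar$ and it satisfies $\partial\tilde v=0$.

\subsection{Degeneration}
The next lemma is proved by a dimension count in the manner of Deligne \cite{De}.

\begin{lemmas}\label{lem:deg}
For all $j$ the map $\HC^-_j(M)\to\HP_j(M)$ is a split injection of free $k[[\hbar]]$-modules of finite rank. Its reduction modulo $\hbar^{n+1}$ is the map $\HC_j^-(M_n)\to\HP_j(M_n)$.
\end{lemmas}
\begin{proof}
Let $b$ be the sum of the Betti numbers of $X$. It is also the total dimension of $H_*(M_0)$.

Consider $\HP(N)\otimes_kk[[\hbar]]\to\HP(M)$. Both sides have finitely generated homology in each degree, and by \eqref{eq:HPN} the map is a quasi-isomorphism modulo $\hbar$. By Nakayama's lemma it is a quasi-isomorphism. Thus $\HP_0(M)\oplus\HP_1(M)$ is free of rank $b$.

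The spectral sequence $H_*(M)[u^{\pm1}]\Rightarrow\HP_*(M)$ now shows that $H_*(M)$ has rank at least $b$. On the other hand, if $t$ is the number of cyclic torsion summands of $H_*(M)$, then the universal coefficient theorem gives
\[
b=\operatorname{rk}H_*(M)+2t .
\]
So $H_*(M)$ is free of rank $b$. The differentials in the spectral sequence therefore vanish after inverting $\hbar$. By induction on the page they are maps between free modules, so they vanish.

It follows that $\HC^-_j(M)$ is a step in a finite filtration of $\HP_j(M)$ with free quotients. The last assertion follows from freeness, since $M_n$ is the cone of $\hbar^{n+1}$ acting on $M$.
\end{proof}

We write $F^0$ for the direct summand $\HC^-_0(M)$ of $\HP_0(M)$.

\subsection{The lifting criterion}
\begin{theorems}\label{thm:criterion}
Let $\cA$ be any formal deformation of $\cO_X$. Let $\xi\in K_0(X)$ and put $v=\ch(\xi)\in\HP_0(X/k)$. The following are equivalent.
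\begin{enumerate}
\item $\xi$ lifts to $K_0(\cA_n)$ for every $n$.
\item $\xi$ lifts to $\varprojlim_nK_0(\cA_n)$.
\item $\tilde v\in F^0$.
\end{enumerate}
\end{theorems}
\begin{proof}
Clearly (2) implies (1).

Assume (1). The Chern character of a lift of $\xi$ is an element of $\HC^-_0(\cA_n/k)$ whose image in $\HP_0(\cA_n/k)=\HP_0(X/k)$ is $v$. So the image of $\tilde v$ in $\HP_0(M_n)$ lies in $\HC_0^-(M_n)$. By Lemma \ref{lem:deg} this means
\[
\tilde v\in F^0+\hbar^{n+1}\HP_0(M).
\]
Since this holds for all $n$ and $F^0$ is a direct summand, we obtain (3).

Assume (3). Lemma \ref{lem:triangle} gives a commutative diagram with exact rows
\[
\begin{CD}
\HC_0^-(N)@>>>\HC_0^-(M)@>\partial>>\HC^-_{-2}(M)\\
@VVV@VVV@VVV\\
\HP_0(N)@>>>\HP_0(M)@>\partial>>\HP_{-2}(M).
\end{CD}
\]
We have $\partial\tilde v=0$ in the bottom row, and the right vertical map is injective by Lemma \ref{lem:deg}. So $\tilde v\in\HC_0^-(M)$ comes from some $y\in\HC_0^-(N)$.

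The image of $y$ in $\HC_0^-(X/k)$ and the Chern character of $\xi$ both map to $v$ in $\HP_0(X/k)$. Hence they are equal. The homotopy limit of the squares \eqref{eq:square} is homotopy cartesian, so the pair $(\xi,y)$ comes from $\pi_0\holim_nK(\cA_n)$. This gives (2).
\end{proof}

\section{The symplectic case}\label{sec:symp}
We now assume that $\cA$ is a quantization of a symplectic form and that $\dim X=2d$.

\subsection{Reminder on the index theorem}
Let $\cC$ be the sheaf of Hochschild chains of $\cA^{\mathrm{an}}$ over $\CC[[\hbar]]$, completed $\hbar$-adically and along the diagonal. Put $M^{\mathrm{an}}=R\Gamma(X^{\mathrm{an}},\cC)$. As in \S\ref{sec:hodge}, periodic chains over $\CC$ provide every $v\in H^{\mathrm{ev}}(X,\CC)$ with a flat extension $\tilde v\in\HP_0(M^{\mathrm{an}})$.

In \cite{BNT} formal geometry is used to construct a trace density quasi-isomorphism $\cC[\hbar^{-1}]\to\CC((\hbar))[2d]$, together with its negative and periodic cyclic versions. The Riemann--Roch theorem for periodic cyclic cochains in that paper computes it on flat extensions. On global sections these results read as follows.

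\begin{theorems}[\cite{BNT}]\label{thm:BNT}
The trace density induces an isomorphism
\[
\mu:\HP_0(M^{\mathrm{an}})[\hbar^{-1}]\to\bigoplus_{i}H^{2i}(X,\CC)((\hbar))
\]
which identifies $\HC_0^-(M^{\mathrm{an}})[\hbar^{-1}]$ with the sum of the terms with $i\le d$. Moreover
\[
\mu(\tilde v)=v\,\sqrt{\td_X}\;e^{\theta}.
\]
\end{theorems}

We normalize $\theta$ as in \cite{BNT}. The factor $\sqrt{\td_X}$ is written there as the $\hat A$-class of the symplectic bundle $T_X$. That class is a product over $d$ of the $2d$ Chern roots $\pm x_1,\dots,\pm x_d$.

\subsection{Proof of Theorem \ref{thm:finite}}
Algebraic chains map to analytic ones. This gives a map of mixed complexes
\[
M\otimes_{k[[\hbar]]}\CC[[\hbar]]\to M^{\mathrm{an}},
\]
which is compatible with flat extensions. Both sides are derived $\hbar$-complete. Modulo $\hbar$ the map is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg theorem and GAGA. So it is a quasi-isomorphism.

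Since $F^0$ is a direct summand of a free module, the condition $\tilde v\in F^0$ may be tested after extending scalars to $\CC((\hbar))$. For $v=\ch(\xi)$, Theorem \ref{thm:BNT} turns it into \eqref{eq:hodge}. Every element of $K_0(\cA_n)$ is the class of a perfect complex, so Theorem \ref{thm:finite} follows from Theorem \ref{thm:criterion}. \qed

\section{Coherent sheaves on formal gerbes}\label{sec:gerbes}
In this section $Y$ is any complex projective manifold, with the analytic topology, and $B\in H^2(Y,\cO_Y)\subset H^2(Y,\CC)$.

\subsection{Isotropic subvarieties}
Let $\beta$ be the holomorphic two-form with class $\overline B$. As before, an irreducible subvariety is \emph{isotropic} if $\beta$ vanishes on its smooth locus. Subvarieties of an isotropic $Z$ are isotropic, since each of them is dominated by a subvariety of a resolution of $Z$.

Let $I_B\subset H^*(Y,\QQ)$ be the span of the classes of the isotropic subvarieties. It is a graded subspace, and it does not change when $B$ is multiplied by a non-zero constant. By Grothendieck--Riemann--Roch, $I_B$ contains the Chern character of every coherent sheaf whose support is a union of isotropic subvarieties.

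\begin{lemmas}\label{lem:pos}
Let $Z_1,\dots,Z_r$ be irreducible subvarieties of the same dimension $e$, and let $m_i>0$. Then $B\cup\sum_im_i[Z_i]=0$ if and only if all $Z_i$ are isotropic.
\end{lemmas}
\begin{proof}
The ``if'' part follows from the projection formula on resolutions of the $Z_i$. For the converse we may assume $e\ge2$. If $h$ is a K\"ahler form then
\[
\sum_im_i\int_{Z_i}\beta\wedge\overline\beta\wedge h^{e-2}=0 .
\]
Each integrand is a positive multiple of $\bigl|\beta|_{Z_i}\bigr|^2h^e$. So $\beta$ vanishes on every $Z_i$.
\end{proof}

\subsection{Twisted sheaves}
Represent $B$ by a \v{C}ech cocycle $(B_{ijl})$ on a Stein covering $(U_i)$. A \emph{$B$-twisted sheaf} $\cG$ consists of coherent $\cO_{U_i}[[\hbar]]$-modules $\cG_i$ and gluing isomorphisms $g_{ij}$ with
\[
g_{ij}g_{jl}g_{li}=\exp(\hbar B_{ijl}).
\]
The complex $\gr\cG$ is untwisted, and we put $c(\cG)=\ch(\gr\cG)$. The same notation is used for bounded twisted complexes with coherent cohomology. By Nakayama's lemma $\cG$ and $\cG/\hbar\cG$ have the same support. We refer to \cite[Ch.~1]{KS} for the basic properties of coherent $\cO[[\hbar]]$-modules.

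\begin{lemmas}\label{lem:top}
If $\cG$ is a $B$-twisted sheaf without $\hbar$-torsion, then the components of maximal dimension of its support are isotropic.
\end{lemmas}
\begin{proof}
Put $F=\cG/\hbar\cG$. We use the first order obstruction to deforming $F$ (compare \cite{To}). The extensions
\[
0\to F|_{U_i}\to\cG_i/\hbar^2\cG_i\to F|_{U_i}\to0
\]
are isomorphic on overlaps, so they define a global section of $\sExt^1(F,F)$. On triple overlaps the isomorphisms compose to $1+\hbar B_{ijl}$. Hence the differential $d_2$ of the local-to-global spectral sequence sends this section to $\pm B\cdot\mathrm{id}_F\in H^2(Y,\mathcal{E}nd(F))$. It follows that $B\cdot\mathrm{id}_F$ is zero in $\Ext^2(F,F)$.

Composing with the $p$-th power of the Atiyah class of $F$ and taking the trace gives $B\cup\ch_p(F)=0$ (see \cite{BF}). Let $p$ be the codimension of the support. Then $\ch_p(F)$ is a combination of the components of maximal dimension with positive coefficients, and Lemma \ref{lem:pos} applies.
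\end{proof}

The lemma says nothing about the smaller components of the support. We deal with those by duality.

\begin{propositions}\label{prop:gerbe}
The $\QQ$-span of the classes $c(\cG)$, for $\cG$ a bounded $B$-twisted complex with coherent cohomology, is $I_B$.
\end{propositions}
\begin{proof}
We first prove $c(\cG)\in I_B$. By additivity we may assume that $\cG$ is a sheaf. We use induction on the dimension of the support, treating $B$ and $-B$ together. The $\hbar$-torsion of $\cG$ has a finite filtration with quotients killed by $\hbar$, so it contributes zero to $c(\cG)$. Hence we may assume that there is no $\hbar$-torsion.

Put $F=\cG/\hbar\cG$. Let $p$ be the codimension of its support, and let $Z$ be the union of the components of codimension $p$. The sheaves
\[
\cG^j=\sExt^j_{\cO[[\hbar]]}(\cG,\cO[[\hbar]])
\]
are $(-B)$-twisted. They are the cohomology sheaves of a complex whose reduction is the derived dual $F^\vee$ of $F$. So there are exact sequences
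\[
0\to\cG^j/\hbar\cG^j\to\sExt^j_{\cO}(F,\cO)\to\ker(\hbar:\cG^{j+1}\to\cG^{j+1})\to0 .
\]
The middle term is zero for $j<p$ and for $j>\dim Y$. It is supported on $Z$ for $j=p$, and in codimension $>p$ for $j>p$. This has three consequences.
\begin{enumerate}
\item $\cG^j=0$ for $j<p$ and for $j>\dim Y$.
\item $\cG^p$ has no $\hbar$-torsion and its reduction is supported on $Z$. By Lemma \ref{lem:top} the components of $Z$ are isotropic, so $c(\cG^p)\in I_B$.
\item For $j>p$ we have $c(\cG^j)\in I_B$ by induction.
\end{enumerate}
Therefore $\ch(F^\vee)=\sum_j(-1)^jc(\cG^j)\in I_B$. Since $I_B$ is graded we conclude that $c(\cG)=\ch(F)\in I_B$.

\medskip

Conversely, let $Z$ be isotropic and let $f:\widetilde Z\to Y$ be a resolution of $Z$. Then $f^*B=0$ in $H^2(\widetilde Z,\cO)$. Exponentiating $\hbar$ times a cochain which bounds $f^*B$, we obtain an $f^*B$-twisted invertible sheaf $\cL$ with reduction $\cO_{\widetilde Z}$.

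The $B$-twisted complex $Rf_*\cL$ is derived $\hbar$-complete and its reduction is $Rf_*\cO_{\widetilde Z}$. So it has coherent cohomology by \cite[\S1.6]{KS}. Its class is $[Z]$ plus a combination of classes of proper subvarieties of $Z$. By induction on $\dim Z$ it follows that $[Z]$ is in the span of the $c(\cG)$.
\end{proof}

\section{Abelian varieties}\label{sec:ab}
\subsection{Fourier--Mukai duality}
Let $A$, $\pi$, $Y$ and $B$ be as in the introduction. The bivector $\pi$ is translation invariant. The Moyal quantization $\cA$ is $\cO_A[[\hbar]]$ with the product
\[
f\star g=m\bigl(\exp(\hbar\pi/2)(f\otimes g)\bigr),
\]
where $m$ is the commutative multiplication. We use the following theorem of Ben-Bassat, Block and Pantev.

\begin{theorems}[\cite{BBP}]\label{thm:BBP}
The Poincar\'e bundle deforms to a kernel which defines an equivalence between the bounded coherent derived categories of $\cA^{\mathrm{an}}$-modules on $A$ and of $\lambda B$-twisted sheaves on $Y$.
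\end{theorems}

Here $\lambda$ is a non-zero constant which depends only on normalizations.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Modulo $\hbar$ the equivalence of Theorem \ref{thm:BBP} is Mukai's equivalence, which acts on Chern characters by the cohomological Fourier transform. So the result follows from Proposition \ref{prop:gerbe}.
\end{proof}

\subsection{A two-form without isotropic surfaces}
Let $E$ be an elliptic curve over $k$ without complex multiplication, and put $H=H^1(E,\QQ)$. Put $L=\QQ(\sqrt2)$. Let $U=L^2$, viewed as a $\QQ$-vector space with the lattice $\mathbb Z[\sqrt2]^2$. We take
\[
Y=E\otimes_{\mathbb Z}\mathbb Z[\sqrt2]^2\cong E^4 ,
\]
and we let $A\cong E^4$ be its dual. Then $H^1(Y,\QQ)=U^*\otimes H$ and $H^1(A,\QQ)=U\otimes H^*$.

Let
\[
U\otimes_\QQ L=V_1\oplus V_2
\]
be the decomposition into eigenspaces for multiplication by $\sqrt2$ on $U$. The planes $V_1$ and $V_2$ are Galois conjugate, and neither contains a non-zero element of $U$.

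The four dimensional subspace $V_1^*\wedge V_2^*$ of $\wedge^2U^*\otimes L$ is Galois stable. So it equals $W\otimes L$ for some $W\subset\wedge^2U^*$. Choose a non-degenerate $b\in W\otimes k$ whose coordinates in a basis of $W$ are linearly independent over $\QQ$. This is possible because the first condition defines a non-empty Zariski open set and the second a Zariski dense one.

Let $\eta$ be a basis of $H^1(E,\cO_E)$ and put
\[
B=b\otimes\eta^2\in\wedge^2H^1(Y,\cO_Y).
\]
This is a non-degenerate bivector $\pi$ on $A$, defined over $k$. Let $\omega$ be its inverse. The planes $V_1$ and $V_2$ are Lagrangian for $b$, so $b^{-1}\in (V_1\wedge V_2)\otimes_Lk$. Hence
\begin{equation}\label{eq:omega}
\omega\in\bigl((V_1\otimes H^*)\wedge(V_2\otimes H^*)\bigr)\otimes_L\CC .
\end{equation}

\begin{lemmas}\label{lem:nosurf}
Every isotropic subvariety of $Y$ has dimension at most one.
\end{lemmas}
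\begin{proof}
Let $Z$ be isotropic. The kernel of cup product with $[Z]$ on
\[
\wedge^2U^*\otimes S^2H\subset H^2(Y,\QQ)
\]
is a rational Hodge substructure. Since $E$ has no complex multiplication, $S^2H$ is a simple Hodge structure with endomorphism ring $\QQ$. So this kernel is $W_Z\otimes S^2H$ for some $W_Z\subset\wedge^2U^*$.

By Lemma \ref{lem:pos} we have $b\in W_Z\otimes\CC$, and the choice of $b$ forces $W\subset W_Z$. Apply Lemma \ref{lem:pos} again, now to the classes $b'\otimes\eta^2$ with $b'\in W$. We find that the tangent spaces of $Z$, viewed inside $U\otimes\CC$, are isotropic for all of $W$.

Let $(x_1,x_2)$ and $(y_1,y_2)$ be independent vectors in $V_{1,\CC}\oplus V_{2,\CC}$. The plane which they span is isotropic for $W$ if and only if
\[
x_1\otimes y_2=y_1\otimes x_2 .
\]
If this tensor were non-zero, the two vectors would be proportional. So it is zero, and then $x_1=y_1=0$ or $x_2=y_2=0$. Thus $V_{1,\CC}$ and $V_{2,\CC}$ are the only such planes.

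If $\dim Z\ge2$, it follows that $Z$ is a surface with constant tangent plane $V_{i,\CC}$. The abelian subvariety generated by the differences of points of $Z$ then has Lie algebra $V_{i,\CC}$. This is impossible: since $E$ has no complex multiplication, the Lie algebra of an abelian subvariety of $Y$ is spanned by elements of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
By Lemma \ref{lem:nosurf} we have $I_B\subset H^6(Y)\oplus H^8(Y)$. The Fourier transform maps $H^j(Y)$ onto $H^{8-j}(A)$. So by Theorem \ref{thm:abelian} all classes $\ch(\gr\cP)$ lie in $H^0(A)\oplus H^2(A)$. This proves (2) for analytic complexes, and hence for algebraic ones by analytification.

\medskip

It remains to construct $\xi$. Let $s,t$ be an oriented integral basis of $H^*$. For $u\in U\otimes L$ put
\[
q(u)=(u\otimes s)\wedge(u\otimes t)\in H^2(A,L).
\]
This is a quadratic map. If $u$ is a lattice vector, then $q(u)$ is the pullback of the class of a point under a homomorphism $A\to E$. So it is the class of a divisor defined over $k$, and its square is zero.

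For two such divisors $D,D'$ we have
\[
\ch\bigl((1-[\cO(-D)])(1-[\cO(-D')])\bigr)=[D]\cup[D'] .
\]
Let $T\subset H^4(A,\QQ)$ be the $\QQ$-span of these products. Every element of $T$ has a non-zero multiple which is a Chern character. By polarization, $q(u)q(u')\in T\otimes L$ for all $u,u'\in U\otimes L$.

Let $e_1,e_2$ be a basis of $V_1$ and let $e'_1,e'_2$ be the conjugate basis of $V_2$. Put
\[
w=q(e_1)q(e_2)+q(e'_1)q(e'_2).
\]
This class is Galois invariant, so it lies in $T$. Its two terms span the lines $\wedge^4(V_1\otimes H^*)$ and $\wedge^4(V_2\otimes H^*)$. Hence $w\neq0$, and \eqref{eq:omega} gives $\omega\cup w=0$.

Choose $\xi\in K_0(A)$ such that $\ch(\xi)$ is a non-zero multiple of $w$. We have $\td_A=1$, and the characteristic class $\theta$ of the Moyal quantization is a constant multiple of $\omega/\hbar$. Therefore
\[
\tau(\xi)=\ch(\xi)e^\theta=\ch(\xi)\in H^4(A,\QQ).
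\]
Since $2d=4$, condition \eqref{eq:hodge} holds. Now (1) follows from Theorem \ref{thm:finite}. \qed

\begin{remarks}
Four is the smallest dimension of a symplectic abelian variety for which the two lifting problems differ after passing to rational cohomology. On an abelian surface, \eqref{eq:hodge} says $\ch_2(\xi)=0$ for the Moyal quantization. All curves and points on the dual surface are isotropic. So by Theorem \ref{thm:abelian} the Chern character of any such $\xi$ is a rational combination of classes $\ch(\gr\cP)$.
\end{remarks}

\end{document}
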